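\documentclass[a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{A^N}
\newcommand{\chA}{\hat A^N}

\begin{document}

\begin{center}
{\large\textbf{The loss of alleles as a mirror image of coalescence}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\paragraph{\bf Abstract.}
Start a Moran population of size $N$ with $N$ different alleles. Achaz, Lambert and Schertzer proved that the number of surviving alleles, as a process in forward time, has the law of the block counting process of the $N$-Kingman coalescent. We show that this identity is a reflection symmetry. Seat the population at a round table, each newborn next to her mother. Every reproduction event then selects a uniform arc of the table. On that arc, the boundaries between alleles take one step clockwise in forward time, and the ancestral lineages take one step anticlockwise in backward time. The proof uses only the definition of the model and involves no computation of rates.

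\section{Introduction}

In a neutral population of fixed size without mutation, chance alone removes alleles one after another until a single one is left. The simplest model of this phenomenon is that of Moran \cite{M}, in which each event replaces one individual by the child of another.

Two decreasing processes are attached to this model. Looking into the past, one counts the ancestors $\cA_t$ that the present population had $t$ units of time ago. This is the block counting process of Kingman's coalescent \cite{K}. Looking into the future from a population with $N$ different alleles, one counts the alleles $\chA_t$ that are left after $t$ units of time.

For a fixed $t$, both variables count the individuals whose progeny survives a time interval of length $t$, so they have the same law. The main theorem of Achaz, Lambert and Schertzer \cite[Theorem 2.1]{ALS} says that the two \emph{processes} have the same law. This is surprising, because the rate at which alleles are lost depends on how many of them have a single carrier, which $\chA_t$ does not determine.

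The proof in \cite{ALS} is the only one we have found in the literature. It first replaces the Moran model by the look-down process of Donnelly and Kurtz \cite{DK}, where extinction times become passage times of fixation lines \cite{PW}. It then identifies the law of each extinction time. Finally, it shows that the increments are independent, by means of an auxiliary Markov chain which tracks one fixation line at the jumps of the next. Another possible route is to guess the law of the allele counts given $\chA_t$, check balance equations of the kind used by Pfaffelhuber, Wakolbinger and Weisshaupt \cite[Section 4.6]{PWW} for the oldest families, and apply the intertwining criterion of Rogers and Pitman \cite{RP}.

The proof given here needs none of these steps. We write $\cA$ and $\chA$ as \emph{the same function} of two point processes, each obtained from the other by reversing time and reflecting a circle. We need not show that $\chA$ is Markovian, nor even know the law of $\cA$.

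Both ingredients have precedents. Wirtz and Wiehe \cite{WW} order a Moran population on a line by inserting each newborn beside her parent, in order to study the evolving genealogical tree and its time reversal. Families are also intervals in the flows of bridges of Bertoin and Le Gall \cite{BLG}. That boundaries between types can move like ancestral lineages is classical for the nearest-neighbour voter model in dimension one and for coalescing Brownian motions; see Arratia \cite{A} and, on the circle, \cite{DEFKZ, NT}. Related dualities for branching forests appear in \cite{AD, BD, CCC}. Our contribution is to observe that the Moran model, although it has no spatial structure, has this self-duality exactly once it is ordered on a circle, and that the theorem follows.

Two further questions are raised in \cite{ALS} and studied there as $N\to\infty$: does the identity extend to frequencies at jump times, and does it extend to multiple births? We add short answers for finite $N$ (Propositions \ref{prop:blocks} and \ref{prop:general}). They play no role in the proof of the theorem. We do not revisit the coupon collector description of the limiting frequencies given in \cite{ALS}.

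Sections \ref{sect:binary} and \ref{sect:general} contain the statements. The whole proof of the theorem is in Sections \ref{sect:table} and \ref{sect:proof}, and the two propositions are proved in Section \ref{sect:props}. We write $[N]=\{1,\ldots,N\}$ and $\Z_N=\Z/N\Z$.

\section{The binary case}\label{sect:binary}

\subsection{The Moran model}
There are $N$ individuals, labelled by $[N]$, and time runs over the real line. The ordered pairs of distinct labels carry independent Poisson clocks with a common rate $r>0$. When a clock rings, the first individual of the pair (the \emph{mother}) has a child, who inherits her allele. The second one (the \emph{victim}) dies and leaves her label to the child. The value of $r$ only sets the unit of time. For $r=1/2$, the genealogy is the standard $N$-Kingman coalescent.

\subsection{Block counting and extinction processes}
Give different alleles to the $N$ individuals alive at time $0$. The \emph{extinction process} is
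\[
\chA_t=\#\{\text{alleles with at least one carrier at time } t\},\qquad t\geq0 .
\]
Given a present time $h$, the \emph{block counting process} is
\[
\cA_t=\#\{\text{ancestors, just before time $h-t$, of the population at time $h$}\},\qquad t\geq 0 .
\]
Its law does not depend on $h$, since the clocks are stationary.

\begin{teo}[Achaz, Lambert and Schertzer \cite{ALS}]\label{teo:main}
For all $N\in\N$, the processes $(\chA_t;t\geq0)$ and $(\cA_t;t\geq0)$ have the same law.
\end{teo}

The proof is given in Section \ref{sect:proof}. The case $N=\infty$ follows, since $\hat A^\infty$ and $A^\infty$ are defined in \cite{ALS} as the limits of $\chA$ and $\cA$ in finite-dimensional distributions.

\subsection{The haplotype blocks}
For $2\leq k\leq N$, let $\hat T^{N,k}$ be the time at which $\chA$ jumps from $k$ to $k-1$. A \emph{composition} of $N$ is a sequence of positive integers with sum $N$.

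\begin{prop}\label{prop:blocks}
List in uniform random order the numbers of carriers of the $k-1$ alleles present at time $\hat T^{N,k}$. This list is uniform on the compositions of $N$ with $k-1$ parts, and is independent of $(\hat T^{N,j};k\leq j\leq N)$.
\end{prop}

The same uniform law describes the block sizes of the $N$-Kingman coalescent when it has $k-1$ blocks \cite{K}, and the sizes of the $k-1$ oldest families in equilibrium \cite{PWW}.

\section{The general case}\label{sect:general}

Let $\Lambda$ be a finite measure on $[0,1]$. In the $(N,\Lambda)$-Fleming-Viot process, every set of $k\geq2$ labels carries a Poisson clock of rate
\[
\lambda^N(k)=\int_{[0,1]}x^{k-2}(1-x)^{N-k}\,\Lambda(dx).
\]
When it rings, a uniform member of the set is the mother, and her children replace the other members. Define $\chA$ and $\cA$ as above. Theorem \ref{teo:main} extends to this model only in a trivial way.

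\begin{prop}\label{prop:general}
Let $N\geq4$. The processes $\chA$ and $\cA$ have the same law if and only if $\Lambda((0,1))=0$.
\end{prop}

\section{The round table construction}\label{sect:table}

Consider the Moran model with $N\geq2$. At time $0$, seat the population at a round table whose seats are numbered clockwise by $\Z_N$. For distinct seats $a,b$, let
\[
(a,b]=\{a+1,a+2,\ldots,b\}.
\]
We call these sets \emph{arcs}. Every set of consecutive seats other than $\emptyset$ and $\Z_N$ is the arc of exactly one ordered pair $(a,b)$.

Suppose that an event occurs with the mother in seat $a$ and the victim in seat $b$. The victim leaves, the other occupants of the arc $I=(a,b]$ move one seat clockwise, and the newborn takes seat $a+1$. This rule is only bookkeeping, and has no effect on who reproduces or dies.

The successive pairs of labels (mother, victim) are i.i.d.\ uniform and independent of the event times. The seating before an event is determined by the earlier pairs, so, given these, the pair of seats $(a,b)$ is uniform too. Hence
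\[
\nu=\{(s,I):\text{an event with arc $I$ occurs at time $s\geq0$}\}
\]
is a homogeneous Poisson process in time, marked by i.i.d.\ uniform arcs.

\medskip

{\bf Ancestral lineages.} By the seating rule, a lineage traced backwards through an event with arc $I$ moves from seat $i$ to seat
\begin{equation}\label{eq:f}
f_I(i)=i-\one_I(i).
\end{equation}

\medskip

{\bf Dividers.} Call \emph{gap $i$} the space between seats $i-1$ and $i$. At time $0$, put a divider in every gap. At an event, dividers and surviving individuals keep their cyclic order, and the newborn is inserted directly after her mother, with no divider between them. If the departure of the victim leaves two dividers in the same gap, they merge.

At all times, the dividers cut the table into groups which are exactly the allelic classes. Indeed, this is true at time $0$, a newborn joins the group of her mother, and a group disappears precisely when its last member dies. Since $k\geq1$ dividers cut a circle into $k$ pieces,
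\begin{equation}\label{eq:count}
\chA_t=\#\{\text{dividers at time }t\}.
\end{equation}

Now follow a divider in gap $i$ through an event with arc $I=(a,b]$. If $i\neq b$, it stays directly before the same individual, who moves one seat if $i\in I$ and stays put otherwise. If $i=b$, it ends up directly before the occupant of seat $b+1$, who does not move. In both cases, it goes to gap
\begin{equation}\label{eq:g}
g_I(i)=i+\one_I(i).
\end{equation}
Figure \ref{fig} shows an example.

\begin{figure}[ht]
\[
\begin{array}{l@{\qquad}cccccccccccc}
\text{seat}   &      &1&      &2&      &3&      &4&      &5& &6\\[3pt]
\text{before} &\big| &x&\big| &y&      &y&\big| &z&\big| &w& &w\\[3pt]
\text{after}  &\big| &x&      &x&\big| &y&      &y&\big| &w& &w
\end{array}
\]
\caption{An event with $N=6$, $a=1$, $b=4$ and $I=\{2,3,4\}$. Letters are alleles and bars are dividers. The dividers in gaps $1,2,4,5$ go to gaps $1,3,5,5$, and allele $z$ is lost.}
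\label{fig}
\end{figure}

\section{Proof of Theorem \ref{teo:main}}\label{sect:proof}

The case $N=1$ is trivial, so let $N\geq2$. It is enough to compare the two processes on $[0,h]$ for each $h>0$, and we take $h$ as the present time.

Let $G_t^\nu$ be the composition of the maps $g_I$ over the points $(s,I)\in\nu$ with $s\leq t$, the earliest being applied first. By \eqref{eq:count} and \eqref{eq:g},
\[
\chA_t=\#\,G_t^{\nu}(\Z_N),\qquad 0\leq t\leq h .
\]
Next, watch the ancestral lineages in a mirror, that is, give seat $i$ the number $-i$. By \eqref{eq:f}, an event with arc $I$ now moves a lineage from $i$ to
\[
-f_I(-i)=i+\one_{-I}(i)=g_{-I}(i).
\]
The lineages start from all the seats, and meet an event of time $s$ after running for a time $h-s$. Therefore, with $\nu^*=\{(h-s,-I):(s,I)\in\nu,\ s\leq h\}$,
\[
\cA_t=\#\,G_t^{\nu^*}(\Z_N),\qquad 0\leq t\leq h .
\]
The map $s\mapsto h-s$ preserves the law of a homogeneous Poisson process on $[0,h]$, and the map $I\mapsto -I$ permutes the arcs. So $\nu^*$ and $\nu$ have the same law on $[0,h]$, and the theorem follows. \qed

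\begin{rmk}
The proof identifies in law the entire system of dividers with the mirror image of the system of ancestral lineages. In particular, let $r=1/2$ and label the initial dividers by an independent uniform permutation of $[N]$. The partition recording which dividers have merged by time $t$ is then an $N$-Kingman coalescent. It runs in forward time, and it has exactly $\chA_t$ blocks for all $t$ simultaneously.
\end{rmk}

\section{Proof of Propositions \ref{prop:blocks} and \ref{prop:general}}\label{sect:props}

\begin{proof}[Proof of Proposition \ref{prop:blocks}]
The map $g_{(a,b]}$ omits the value $u=a+1$, takes the value $v=b+1$ twice, and takes every other value once. Fix $m$ and $S'\subseteq\Z_N$. The number of sets $S$ of size $m$ with $g_{(a,b]}(S)=S'$ thus depends only on $\#S'$ and on which of $u,v$ belong to $S'$. As the arc varies, $(u,v)$ runs once through all ordered pairs of distinct points. It follows that
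\[
\#\{(S,I):\#S=m,\ g_I(S)=S'\}
\]
depends on $S'$ only through its size.

Let $D_n$ be the set of gaps holding a divider after $n$ events. By the above and induction on $n$, conditionally on $(\#D_0,\ldots,\#D_n)$, the set $D_n$ is uniform among the subsets of its size. The event times are independent of the arcs. Hence the dividers at time $\hat T^{N,k}$ form a uniform subset of size $k-1$, independent of $(\hat T^{N,j};k\leq j\leq N)$.

Mark one of these dividers uniformly and read the sizes of the groups clockwise from it. Marked subsets of size $k-1$ correspond bijectively to pairs made of a gap and a composition of $N$ with $k-1$ parts. So the composition obtained is uniform, and it remains uniform when its parts are shuffled.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:general}]
Suppose that $\Lambda((0,1))=0$. The only events are Moran events and, at rate $\Lambda(\{1\})$, events involving everybody. Each process is then its Moran counterpart (constant if $\Lambda(\{0\})=0$), sent to $1$ at an independent exponential time of rate $\Lambda(\{1\})$. Theorem \ref{teo:main} gives the identity.

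Suppose now that $\Lambda((0,1))>0$, so that $\lambda^N(k)>0$ for $2\leq k\leq N$. Condition each process on its first jump being to $N-1$, which has positive probability. We compare the rates at which they go to $1$ immediately after this jump.

In backward time, a single event merges the $N-1$ lineages if and only if it involves all of them. Such events have total rate
\[
c=\lambda^N(N)+\lambda^N(N-1).
\]
In forward time, one allele has two carriers and all others have one. An event causes fixation if and only if everybody outside it carries the mother's allele. So either it involves everybody, or it leaves out exactly one of the two carriers and the other one is the mother. Such events have total rate
\[
\hat c=\lambda^N(N)+\frac{2}{N-1}\,\lambda^N(N-1).
\]
The conditional probabilities of being at $1$ a time $\varepsilon$ after the first jump are thus $c\,\varepsilon+o(\varepsilon)$ and $\hat c\,\varepsilon+o(\varepsilon)$. Since $N\geq4$, we have $\hat c<c$, and the two laws differ.
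\end{proof}

\end{document}
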